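\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal H\"older exponents for curve singularities]
{Optimal H\"older exponents for complex analytic curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(\alpha,\beta)$ for which two given germs of irreducible complex analytic curves are related by an $\alpha$-H\"older homeomorphism with $\beta$-H\"older inverse. The condition is $\alpha\beta\Lambda\le1$, where $\Lambda$ is given by an explicit formula in the characteristic exponents. Thus the best bi-H\"older exponent is $\Lambda^{-1/2}$, and it is attained. For the cusps $y^2=x^3$ and $y^3=x^4$ it equals $3^{-1/4}$. For curves with several branches we obtain a necessary and sufficient condition whenever the mutually tangent branches of one of the curves have contact greater than $1/(\alpha\beta)$, and two-sided bounds in all cases.
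\end{abstract}

\maketitle

\section{Introduction}

The embedded topology of a germ of complex plane curve is encoded by the characteristic exponents of its branches and by their contacts. By work of Pham and Teissier \cite{PT}, Fernandes \cite{F}, and Neumann and Pichon \cite{NP}, the same data classify these germs up to bi-Lipschitz homeomorphism. Here and below, distances are those of the ambient space. Fernandes, Sampaio and Silva showed that the data are still detected by the following weaker equivalences.

\begin{definition}
Let $\alpha,\beta\in(0,1]$. A germ of homeomorphism $f\colon(X,0)\to(Y,0)$ between Euclidean subsets is an \emph{$(\alpha,\beta)$-homeomorphism} if $f$ is $\alpha$-H\"older and $f^{-1}$ is $\beta$-H\"older. When $\alpha=\beta$, it is called \emph{bi-$\alpha$-H\"older}.
\end{definition}

\begin{theorem}[Fernandes--Sampaio--Silva \cite{FSS}]\label{fss}
Two plane branches with different characteristic exponents fail to be bi-$\alpha$-H\"older homeomorphic for some $\alpha<1$.
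\end{theorem}

They proved a similar statement for contacts of branches. Related results in higher dimension, for exponents close to $1$, are in \cite{S} and \cite{HNNV}. The closest work to ours is that of Bernard and Rangachev \cite[Section 4]{BR}. They show that curves with the same number of branches are bi-$\alpha$-H\"older homeomorphic for small $\alpha$, and that curves with different multiplicities, both at most $M$, are not when $\alpha^2>M/(M+1)$. They also constrain the characteristic exponents, and they point out that an interval of exponents remains undecided. For instance, for a branch with characteristic exponents $(b_0,\dots,b_g)$ and a smooth germ, they place the best exponent in $[1/b_g,\sqrt{b_0/b_g}]$.

The goal of this paper is the sharp form of Theorem \ref{fss}. For any two branches $X$ and $Y$, plane or not, we give an explicit number $\Lambda(X,Y)$ such that an $(\alpha,\beta)$-homeomorphism exists if and only if $\alpha\beta\Lambda(X,Y)\le 1$ (Theorem \ref{main}). No subanalyticity is assumed of the maps. As an illustration, let $X\colon y=x^p$ and $Y\colon y=x^q$, where $p\ge q>1$ are reduced fractions with denominators $n,m\ge2$. Then
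\begin{equation}\label{onepair}
\Lambda(X,Y)=\begin{cases}
p/q&\text{if } n=m,\\
p&\text{if one of $n,m$ is a proper divisor of the other},\\
p\sqrt q&\text{otherwise}.
\end{cases}
\end{equation}
In the last case the radial stretchings are not optimal, and the extremal maps make $\log\|f(x)\|/\log\|x\|$ oscillate along every small circle.

Theorem \ref{several} extends the criterion to reduced curves $X$ and $Y$, provided any two tangent branches of $X$ have contact greater than $1/(\alpha\beta)$. This covers all exponents if $X$ has no tangent branches. For every $X$, it covers a range of exponents near $1$ which does not depend on $Y$. For reducible curves outside that range we obtain only two-sided bounds (Proposition \ref{bounds}).

Some of the ideas we use are known. The comparison of distances between points in a fibre of a projection underlies \cite{F,NP,FSS,BR}. The degree with which the link of a branch covers its image at a coarser scale is recorded by the moderately discontinuous homology of \cite{FHPS}. Shortening a loop by cutting it at self-intersections is classical in the study of closed geodesics, see \cite{H}. The main new steps are the construction in Lemma \ref{plane} and the obstruction in Lemma \ref{second}.

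\section{Preliminaries}

For nonnegative functions, $u\lesssim v$ means $u\le Cv$ near the origin for some constant $C$, and $u\approx v$ means $u\lesssim v\lesssim u$. We put $X^*=X\setminus\{0\}$ and $\T=\R/\Z$. The distance from $\theta\in\T$ to $0$ is $|\theta|$, and $\T_d$ is the subgroup of $\T$ of order $d$. Loops are continuous, and the \emph{degree} of a loop in a punctured disc is its winding number around the puncture.

\begin{lemma}\label{chord}
Let $\gamma\colon\R\to\R^2$ be continuous, with $\gamma(\tau+1)=\gamma(\tau)+(0,k)$ for an integer $k\ge2$. Then there are $\tau<\tau'<\tau+1$ with $\gamma(\tau')=\gamma(\tau)+(0,1)$.
\end{lemma}

\begin{proof}
Choose $\tau_0<\tau_1<\tau_0+1$ so that the first coordinate of $\gamma$ is minimal at $\tau_0$ and maximal at $\tau_1$. Consider $G(\tau,\tau')=\gamma(\tau')-\gamma(\tau)-(0,1)$ on $[\tau_0,\tau_1]\times[\tau_1,\tau_0+1]$. At the opposite corners $(\tau_1,\tau_1)$ and $(\tau_0,\tau_0+1)$ its values are $(0,-1)$ and $(0,k-1)$. Its first coordinate is nonnegative on one boundary path between these corners and nonpositive on the other. If $G$ had no zero, it would therefore wind $\pm1$ times around the origin along the boundary, which is impossible. A zero differs from those two corners, so it satisfies $\tau<\tau'<\tau+1$.
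\end{proof}

\begin{definition}
Let $F$ be a real function on a punctured disc and let $\delta>0$. A \emph{$\delta$-marked loop} is a loop $\gamma$ together with a continuous real function $w$ on its parameter circle such that $|w-F\circ\gamma|\le\delta$. Its \emph{variation} is the total variation of $w$.
\end{definition}

\begin{lemma}\label{split}
Given a $\delta$-marked loop of degree $k\ge1$ and variation $L$, there is a $\delta$-marked loop of degree one, contained in its image, with variation at most $L/k+4\delta$.
\end{lemma}

\begin{proof}
If $k\ge2$, apply Lemma \ref{chord} to a lift to the universal cover. This cuts the loop at a point $x=\gamma(\tau)=\gamma(\tau')$ into loops of degrees $1$ and $k-1$. Both $w(\tau)$ and $w(\tau')$ are within $\delta$ of $F(x)$. Let each new loop rest at $x$ while $w$ moves linearly between these two values. We get two $\delta$-marked loops, with total variation at most $L+4\delta$. Repeating this gives $k$ loops of degree one, with total variation at most $L+4(k-1)\delta$. Take the one of least variation.
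\end{proof}

\section{Branches}

Let $X$ be a branch, that is, a germ of irreducible complex analytic curve at the origin of a complex affine space, and let $n$ be its multiplicity. Fix a linear form $z$ which is nonzero on the tangent line, and an injective parametrization
\[
\xi(u)=\sum_{k\ge n}a_ku^k,\qquad z(\xi(u))=u^n .
\]
For $r>0$ and $\varphi\in\T$, we denote by $(r,\varphi)$ the point $x=\xi(r^{1/n}\exp(2\pi\mathrm{i}\varphi))$. Thus $r=|z(x)|\approx\|x\|$. The \emph{rotation} by $\theta\in\T$ sends $x$ to $x+\theta=(r,\varphi+\theta)$. Define $c_X(0)=\infty$ and, for $\theta\neq0$,
\[
c_X(\theta)=\frac1n\min\{k : a_k\ne0,\ k\theta\ne0\text{ in }\T\}.
\]
For each fixed $\theta$, the distance between $x$ and $x+\theta$ is $\approx r^{c_X(\theta)}$, where $r^\infty=0$. The number $c_X(\theta)$ depends only on the order of $\theta$. It equals $1$ exactly when $\theta\notin\T_n$. For each $h\ge1$, the set $\{c_X>h\}$ is a subgroup of $\T_n$.

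If $X$ is a plane branch with characteristic exponents $(b_0,\dots,b_g)$, where $b_0=n$, then
\[
c_X(\theta)=b_i/b_0,\quad\text{where $i$ is the least index with } b_i\theta\ne0 .
\]
So $c_X$ and the characteristic exponents determine each other.

\begin{lemma}\label{distance}
Let $x=(r,\varphi)$ and $x'=(r',\varphi')$. Let $\theta$ be an element of $\T_n$ nearest to $\varphi'-\varphi$, and put $\Delta=|r-r'|+r|\varphi'-\varphi-\theta|$. Then $x'$ is joined to $x+\theta$ by a path in $X^*$ of length $\lesssim\Delta$, and
\[
\|x-x'\|\approx\Delta+r^{c_X(\theta)} .
\]
\end{lemma}

\begin{proof}
Since $\xi'(u)/u^{n-1}$ is bounded, a path in $X^*$ has length comparable to that of its image under $z$. A radial path followed by a circular one gives the first assertion. Also $\Delta\approx|z(x)-z(x')|\lesssim\|x-x'\|$. The estimate now follows from the triangle inequality for $x$, $x+\theta$ and $x'$.
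\end{proof}

The same paths show that the map $r\exp(2\pi\mathrm{i}\varphi)\mapsto(r,\varphi)$ from $\C$ to $X$ is Lipschitz. Passing through the point $x+\theta$ gives the following criterion.

\begin{corollary}\label{criterion}
A map $f$ from $X$ to a Euclidean space is $\alpha$-H\"older if it is $\alpha$-H\"older as a function of $r\exp(2\pi\mathrm{i}\varphi)\in\C$ and
$\|f(x+\theta)-f(x)\|\lesssim r^{\alpha c_X(\theta)}$ for all nonzero $\theta\in\T_n$.
\end{corollary}

Now let $X=X_1\cup\dots\cup X_N$ be a reduced curve germ whose branches have multiplicities $n_i$. We use one form $z$ for all the branches. For $i\ne j$, the \emph{contact} $p_{ij}\ge1$ is the largest order in $z$ of a difference between a Puiseux series of $X_i$ and one of $X_j$. It exceeds $1$ exactly when the two branches are tangent. Moving a point of $X_j$ to the fibre of $z$ through $x$, as in Lemma \ref{distance}, gives
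\begin{equation}\label{contact}
\dist(x,X_j)\approx r^{p_{ij}}\qquad(x\in X_i).
\end{equation}

We choose the parametrizations so that the series $\xi_i(z^{1/n_i})$ realize all the contacts at once. This is possible by induction. Take $i<j$ with $p_{ij}$ maximal, and choose $\xi_j$ to realize $p_{ij}$. For any other $k<j$ we have $p_{ki}\ge\min\{p_{kj},p_{ij}\}=p_{kj}$, so $p_{kj}$ is realized too.

For $\varphi\in\R$, we call $(r,\varphi/n_i)\in X_i$ and $(r,\varphi/n_j)\in X_j$ \emph{companions}. Their distance is $\approx r^{p_{ij}}$.

\begin{lemma}\label{glue}
If $f$ is $\alpha$-H\"older on each branch and sends companions in $X_i$, $X_j$ to points at distance $\lesssim r^{\alpha p_{ij}}$, then $f$ is $\alpha$-H\"older on $X$.
\end{lemma}

\begin{proof}
Let $x\in X_i^*$ and $x'\in X_j$, and let $x''\in X_j$ be a companion of $x$. By \eqref{contact}, both $\|x-x''\|$ and $\|x''-x'\|$ are $\lesssim\|x-x'\|$. Apply the triangle inequality.
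\end{proof}

\section{Main results}

Let $X$ and $Y$ be branches. For $P,Q\ge1$ put
\begin{align*}
A(P)&=\max\Big(\{1\}\cup\Big\{\frac{c_X(\theta)}{c_Y(\theta)}:\theta\ne0,\ c_X(\theta)>P\Big\}\Big),\\
B(Q)&=\max\Big(\{1\}\cup\Big\{\frac{c_Y(\theta)}{c_X(\theta)}:\theta\ne0,\ c_Y(\theta)>Q\Big\}\Big),
\end{align*}
and
\begin{equation}\label{Lambda}
\Lambda(X,Y)=\min_{P,Q\ge1}\ \max\Big\{A(P)B(Q),\ P\,B(Q),\ Q\,A(P),\ P\sqrt Q,\ Q\sqrt P\Big\}.
\end{equation}
The functions $A$ and $B$ are nonincreasing, right-continuous step functions. Hence it suffices to let $P$ and $Q$ run over the finite values of $c_X$ and $c_Y$, respectively. For a plane branch these are the numbers $b_i/b_0$, $0\le i\le g$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be complex analytic branches and let $\alpha,\beta\in(0,1]$. There is an $(\alpha,\beta)$-homeomorphism $(X,0)\to(Y,0)$ if and only if
\[
\alpha\beta\,\Lambda(X,Y)\le1 .
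\]
In particular, $X$ and $Y$ are bi-$\alpha$-H\"older homeomorphic if and only if $\alpha\le\Lambda(X,Y)^{-1/2}$.
\end{theorem}

From now on $\lambda=1/(\alpha\beta)$. The branches $X$ and $Y$ have multiplicities $n$ and $m$, and coordinates $(r,\varphi)$ and $(\rho,\psi)$. The following example shows what the proof has to account for.

\begin{example}
Let $X\colon y^2=x^3$ and $Y\colon y^3=x^4$. Then $A(1)=3/2$, $B(1)=4/3$ and $A(3/2)=B(4/3)=1$. The maximum in \eqref{Lambda} is $\sqrt3$ for $(P,Q)=(3/2,4/3)$, and it is $2$ for the other three choices. So $\Lambda=\sqrt3$.

A radial map $\rho=r^a$, $\psi=\varphi$ sends the points $x$ and $x+\frac12$, at distance $\approx r^{3/2}$, to points at distance $\approx\rho$. It therefore needs $\rho\lesssim r^{3\alpha/2}$, and its inverse needs $r\lesssim\rho^{4\beta/3}$. Together these force $\lambda\ge2$. The extremal map satisfies each of the two inequalities on only a part of each circle. Where the first one fails, the image is confined to thin horns, and the inverse behaves in the same way where the second one fails.
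\end{example}

We first build such maps in the plane.

\begin{lemma}\label{plane}
Let $s,t\ge1$ with $st\le\lambda$, and let $d,e$ be positive integers. There is an $(\alpha,\beta)$-homeomorphism $f\colon r\exp(2\pi\mathrm{i}\varphi)\mapsto\rho\exp(2\pi\mathrm{i}\psi)$ of $(\C,0)$ such that:
\begin{itemize}
\item[(i)] $\rho\le2r^{\alpha s}$;
\item[(ii)] $\rho$ is invariant under the rotations of the source by $\T_d$, and $f$ commutes with the rotations by $\T_d\cap\T_e$;
\item[(iii)] $\dist(\psi,\T_e)\lesssim\rho^{t-1}$ wherever $\rho^{\beta t}>r$.
\end{itemize}
The same holds for $f^{-1}$, with $(r,\varphi,\alpha,s,d)$ and $(\rho,\psi,\beta,t,e)$ exchanged. Moreover, for fixed $\alpha,\beta,s,t$, the map has a lift to real angles which, written in the variables $d\cdot\varphi$ and $e\cdot\psi$, depends only on $d/e$.
\end{lemma}

\begin{proof}
Let $\kappa=\operatorname{lcm}(d,e)$. Take a smooth $\frac1\kappa$-periodic function $\chi\colon\R\to[-1,1]$ equal to $1$ on $[0,\frac1{4\kappa}]$ and to $-1$ on $[\frac1{2\kappa},\frac3{4\kappa}]$. Take smooth nondecreasing functions $\Phi,\Psi\colon\R\to\R$ with
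\[
\Phi(\tau+1/d)=\Phi(\tau)+1/d,\qquad\Psi(\tau+1/e)=\Psi(\tau)+1/e,
\]
such that $\Phi$ rises from $0$ to $1/d$ on the first interval and $\Psi$ rises from $0$ to $1/e$ on the second. Then $\Phi\in\frac1d\Z$ wherever $\chi\ne1$, and $\Psi\in\frac1e\Z$ wherever $\chi\ne-1$. We make these choices for coprime $(d,e)$, and use $\chi(k\tau)$, $\Phi(k\tau)/k$ and $\Psi(k\tau)/k$ for $(kd,ke)$. This will give the last assertion.

Define $f$ by the following equations, with an auxiliary variable $\tau\in\R$:
\begin{align}
\varphi&=(1-r^{s-1})\Phi(\tau)+r^{s-1}\tau,\label{eq1}\\
\chi(\tau)&=U-V,\qquad\text{where } U=\rho/r^{\alpha s},\quad V=r/\rho^{\beta t},\label{eq2}\\
\psi&=(1-\rho^{t-1})\Psi(\tau)+\rho^{t-1}\tau.\label{eq3}
\end{align}
For $0<r<1$, the right side of \eqref{eq1} has $\tau$-derivative at least $r^{s-1}$, so \eqref{eq1} determines $\tau$. As a function of $\rho>0$, $U-V$ goes from $-\infty$ to $\infty$ with positive derivative, so \eqref{eq2} determines $\rho$. Then \eqref{eq3} gives $\psi$. The system is symmetric in source and target, with $\chi$ replaced by $-\chi$. So it can be solved in the opposite direction when $0<\rho<1$.

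We have $U^{\beta t}V=r^{1-st/\lambda}$ and $UV^{\alpha s}=\rho^{1-st/\lambda}$. Hence $\min\{U,V\}\le1$ as soon as $r<1$ or $\rho<1$. Since $|U-V|\le1$, it follows that $U,V\le2$. This proves (i) and shows that $r\to0$ if and only if $\rho\to0$. Thus $f$ is a germ of homeomorphism, smooth off the origin. Property (ii) follows from the periodicities. If $\rho^{\beta t}>r$, then $V<1$, so $\chi(\tau)\ne-1$ and $\Psi(\tau)\in\frac1e\Z$. As $\tau-\Psi(\tau)$ is bounded, \eqref{eq3} gives (iii).

Differentiate the equations along a path. From \eqref{eq2},
\[
(U+\beta tV)\,\dot\rho/\rho=(\alpha sU+V)\,\dot r/r+\chi'(\tau)\dot\tau .
\]
Since $\rho/U=r^{\alpha s}$ and $\rho\le2r^{\alpha s}$, the three equations give
\[
|\dot\tau|\lesssim r^{-s}(|\dot r|+r|\dot\varphi|),\qquad
|\dot\rho|\lesssim r^{\alpha s}(|\dot r|/r+|\dot\tau|),\qquad
\rho|\dot\psi|\lesssim\rho|\dot\tau|+|\dot\rho| .
\]
Therefore $\|Df\|\lesssim r^{\alpha s-s}$. Take two points at distance $\delta$, and let $r$ be the larger of their moduli. If $\delta\ge r^s/2$, their images are at distance $\lesssim r^{\alpha s}\lesssim\delta^\alpha$, by (i). Otherwise, integration along the segment gives the bound $\lesssim r^{\alpha s-s}\delta\le\delta^\alpha$. So $f$ is $\alpha$-H\"older. The assertions on $f^{-1}$ follow by symmetry.
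\end{proof}

\begin{lemma}\label{existence}
If $\Lambda(X,Y)\le\lambda$, there is an $(\alpha,\beta)$-homeomorphism $(X,0)\to(Y,0)$.
\end{lemma}

\begin{proof}
Take $P,Q$ for which the five numbers in \eqref{Lambda} are at most $\lambda$. The intervals $[A(P),\lambda/Q]$ and $[B(Q),\lambda/P]$ are nonempty. As $s$ runs over the first and $t$ over the second, $st$ covers $[A(P)B(Q),\lambda^2/(PQ)]$. This interval meets $[\max\{P,Q\},\lambda]$, because $A(P)B(Q)\le\lambda$ and $PQ\max\{P,Q\}\le\lambda^2$. Choose $s,t$ with $st$ in the intersection. After replacing $P$ by $\max\{P,s\}$ and $Q$ by $\max\{Q,t\}$, we have
\begin{equation}\label{parameters}
A(P)\le s\le P\le\min\{st,\lambda/t\},\qquad B(Q)\le t\le Q\le\min\{st,\lambda/s\}.
\end{equation}
Define $d$ and $e$ by
\[
\T_d=\{c_X>Q/t\},\qquad\T_e=\{c_Y>P/s\}.
\]
Let $f\colon X\to Y$ be given, in the coordinates $(r,\varphi)$ and $(\rho,\psi)$, by Lemma \ref{plane}. By Corollary \ref{criterion}, it is $\alpha$-H\"older once we show that $\|f(x+\theta)-f(x)\|\lesssim r^{\alpha p}$ for each nonzero $\theta\in\T_n$, where $p=c_X(\theta)$. Note that $p>s$ implies $\theta\in\T_d$, since $s\ge Q/t$.

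\begin{enumerate}
\item Suppose $p\le s$. Both images have norm $\lesssim r^{\alpha s}\le r^{\alpha p}$.
\item Suppose $s<p\le P$. By (ii), the two images have the same $\rho$. If $\rho^{\beta t}\le r$, then $\rho\le r^{\alpha\lambda/t}\le r^{\alpha p}$. Otherwise, by (iii), both lie at distance $\lesssim\rho^t$ from the set $\{(\rho,\eta):\eta\in\T_e\}$, whose diameter is $\lesssim\rho^{P/s}$. Since $t\ge P/s$, their distance is $\lesssim\rho^{P/s}\lesssim r^{\alpha P}\le r^{\alpha p}$.
\item Suppose $p>P$. Then $c_Y(\theta)\ge p/s>P/s$, so $\theta\in\T_d\cap\T_e$. By (ii) and (i), the distance is $\approx\rho^{c_Y(\theta)}\lesssim r^{\alpha p}$.
\end{enumerate}
The conditions \eqref{parameters} are symmetric, so $f^{-1}$ is $\beta$-H\"older.
\end{proof}

We turn to the obstructions. Let $f\colon X\to Y$ be any $(\alpha,\beta)$-homeomorphism. Complex conjugation is an isometry and does not change $c_Y$, so we may assume that $f$ preserves the degree of small loops. We identify $X^*$ and $Y^*$ by means of $f$, and put
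\[
\ell=\frac{\log\rho}{\alpha\log r},\qquad\text{so that}\qquad\rho=r^{\alpha\ell},\quad r=\rho^{\beta\lambda/\ell}.
\]
The H\"older conditions at the origin give $1-o(1)\le\ell\le\lambda+o(1)$. Define
\[
P_f=\lim_{\epsilon\to0}\ \inf_\gamma\ \max_\gamma\ell,\qquad
Q_f=\lim_{\epsilon\to0}\ \inf_\gamma\ \max_\gamma\frac\lambda\ell,
\]
where $\gamma$ runs over the loops of degree one in $\{0<r<\epsilon\}$. Both numbers lie in $[1,\lambda]$, and they are exchanged when $f$ is replaced by $f^{-1}$.

In the next two lemmas, $\theta\ne0$, $p=c_X(\theta)$ and $q=c_Y(\theta)$. There is nothing to prove if $p=1$. Since $p$ and $q$ depend only on the order of $\theta$, we may then take $\theta=1/d$ with $d\ge2$. For every integer $j$,
\begin{equation}\label{orbit}
\|f(x+j/d)-f(x)\|\lesssim r^{\alpha p}.
\end{equation}

\begin{lemma}\label{first}
We have $p/q\le P_f$. If $p>P_f$, then also $p/q\le\lambda/Q_f$.
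\end{lemma}

\begin{proof}
We may assume $p>P_f$. Take a sequence of loops $\gamma$ of degree one, tending to the origin, with $\max_\gamma\ell\to P_f$. Let $Z$ be the union of the loops $\gamma+j/d$. Lemma \ref{chord}, applied in the coordinates $(\log r,d\cdot\varphi)$, shows that $\gamma$ meets $\gamma+1/d$. So $Z$ is connected.

On $\gamma$ we have $r^{\alpha p}=o(\rho)$. Hence, by \eqref{orbit}, $\|f(x+1/d)-f(x)\|=o(\rho)$ on $Z$. Let $D(x)\in\R$ be the increment of $\psi$ along the arc $x+[0,1/d]$. The function $D$ is continuous, and
\[
\sum_{j=0}^{d-1}D(x+j/d)=1 .
\]
By Lemma \ref{distance}, the values of $D$ on $Z$ are within $o(1)$ of $\frac1m\Z$. As $Z$ is connected, they are within $o(1)$ of a single element of $\frac1m\Z$. By the displayed identity, that element is eventually $1/d$. Lemma \ref{distance} and \eqref{orbit} now give $\rho^q\lesssim r^{\alpha p}$ on $\gamma$. That is, $\ell\ge p/q-o(1)$ on the whole of $\gamma$. Therefore $P_f\ge p/q$ and $Q_f\le\lambda q/p$.
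\end{proof}

\begin{lemma}\label{second}
If $p/q>\lambda/Q_f$, then $p\sqrt{Q_f}\le\lambda$.
\end{lemma}

\begin{proof}
Suppose not. Then we can choose $\sigma_0$ and $\sigma$ with
\[
\lambda/Q_f<\sigma_0<\sigma<\min\{p/q,\ p^2/\lambda\}.
\]
Put $h=p/\sigma>q\ge1$ and $\T_e=\{c_Y>h\}$. Since $1/d\notin\T_e$, the integer $d$ does not divide $e$. Both $\sigma$ and $\lambda/h$ are less than $p$, so we can fix $k_1,k_2$ with
\[
\max\{\sigma,\lambda/h\}<k_1<k_2<p .
\]
Define
\[
M_i=\max\{\rho,r^{\alpha k_i}\}\quad(i=1,2),\qquad M=M_1,\qquad F=M_2/M_1\in(0,1].
\]
Then $F=1$ where $\ell\le k_1$, and $F=r^{\alpha(k_2-k_1)}$ where $\ell\ge k_2$. Lemma \ref{first} gives $P_f\ge p>k_2$. By the definitions of $P_f$ and $Q_f$:
\begin{itemize}
\item[$(*)$] every loop of degree one close enough to the origin contains a point where $\ell<\sigma_0$, hence $F=1$, and a point where $F<1/2$.
\end{itemize}
We shall contradict $(*)$ by repeatedly reducing the variation of a loop marked with respect to $F$.

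\smallskip
\emph{Step 1: $F$ and $M$ are almost invariant.} A rotation of $X$ by an element of $\T_d$ preserves $r$ and, by \eqref{orbit}, changes $\rho$ by $O(r^{\alpha p})$. So it multiplies each $M_i$ by $1+O(r^{\alpha(p-k_2)})$. A rotation of $Y$ by an element of $\T_e$ preserves $\rho$ and changes $r$ by $O(\rho^{\beta h})$. Since
\[
M_i^{1/(\alpha k_i)}=\max\{r,\rho^{\beta\lambda/k_i}\},
\]
it multiplies each $M_i$ by $1+O(\rho^{\beta(h-\lambda/k_1)})$. Both $r$ and $\rho$ are bounded by positive powers of $M$. Hence there is $\varepsilon\in(0,h-1)$ such that rotations of either kind change $F$ by $O(M^\varepsilon)$ and $M$ by $O(M^{1+\varepsilon})$.

On the punctured discs $X^*/\T_d$ and $Y^*/\T_e$, we mark loops with respect to the average of $F$ over the orbits. If we start in $\{M\le\mu\}$, then projecting to one of these quotients, or lifting back, increases the error of a marking by $O(\mu^\varepsilon)$. It increases the bound on $M$ by $O(\mu^{1+\varepsilon})$.

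\smallskip
\emph{Step 2: reducing the variation.} We claim that there is a constant $K$ with the following property, for all small $\mu$ and all $\delta$ and $L$. If $\{M\le\mu\}$ contains a $\delta$-marked loop of degree one and variation $L$, then $\{M\le\mu+K\mu^{1+\varepsilon}\}$ contains a $(\delta+K\mu^\varepsilon)$-marked loop of degree one and variation at most
\begin{equation}\label{contraction}
\frac e{e+1}\,L+K(\delta+\mu^\varepsilon).
\end{equation}

The given loop projects to a loop of degree $d$ in $X^*/\T_d$. Lemma \ref{split} gives a marked loop of degree one there, with variation
\[
L'\le L/d+O(\delta+\mu^\varepsilon).
\]
Lift it to a path $\Gamma\colon\R\to X^*$ with $\Gamma(\tau+1)=\Gamma(\tau)+1/d$. The marking $w$ becomes $1$-periodic, with variation $L'$ on each period. The loop $\Gamma|_{[0,d]}$ has degree one. By $(*)$, after shifting the parameter, $\ell<\sigma_0$ at $\Gamma(0)$. Let $r_0$ and $\rho_0$ be the values of $r$ and $\rho$ at this point, and let $y_j=f(\Gamma(j))$ for $0\le j\le d$. By \eqref{orbit},
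\[
\|y_j-y_0\|\lesssim r_0^{\alpha p}\le\rho_0^{p/\sigma_0}=o(\rho_0^h).
\]
By Lemma \ref{distance}, there are $\eta_j\in\T_e$ and paths $\omega_j$ in $Y^*$, of length $o(\rho_0^h)$, from $y_j$ to $y_0+\eta_j$. We take $\omega_0$ and $\omega_d$ constant.

All these paths lie within $\rho_0^h$ of $y_0$. So on them
\[
\rho=\rho_0+O(\rho_0^h),\qquad
r\lesssim r_0+\rho_0^{\beta h}\le\rho_0^{\beta\lambda/\sigma_0}+\rho_0^{\beta h}=o(\rho^{\beta\lambda/k_1}).
\]
Thus $F=1$ and $M=\rho\le\mu+O(\mu^{1+\varepsilon})$ on every $\omega_j$. We can therefore mark $\omega_j$ by the constant $w(j)=w(0)$ without increasing the error.

For $0\le j<d$, follow $\omega_j$ backwards, then $f\circ\Gamma|_{[j,j+1]}$, then $\omega_{j+1}$. This path projects to a marked loop in $Y^*/\T_e$ with variation $L'$. Let $\nu_j$ be its degree. Since $f\circ\Gamma|_{[0,d]}$ has degree one in $Y^*$, we have $\sum_j\nu_j=e$. As $d$ does not divide $e$, some $\nu_j$ is at least $(e+1)/d$. For that $j$, Lemma \ref{split} gives a marked loop of degree one in $Y^*/\T_e$ with variation at most
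\[
\frac{d}{e+1}L'+O(\delta+\mu^\varepsilon)\le\frac L{e+1}+O(\delta+\mu^\varepsilon).
\]
Run through it $e$ times and lift to $Y^*$. We obtain a loop of degree one satisfying \eqref{contraction}. We have projected twice and lifted twice, so Step 1 gives the claimed bounds on the error and on $M$.

\smallskip
\emph{Step 3: iteration.} Start with a small circle $r=r_1$, and let $\mu$ be the maximum of $M$ on it. Since $k_1>1$, we have $\mu\lesssim r_1^\alpha$. On this circle $\rho$ is $\alpha$-H\"older in $\varphi$, uniformly in $r_1$, and $M\ge r_1^{\alpha k_1}\gtrsim\mu^{k_1}$. So $F$ is $\alpha$-H\"older in $\varphi$ with constant $O(\mu^{-k_1})$. Linear interpolation of $F$ at equally spaced points then gives a $\mu^\varepsilon$-marking with variation at most $\mu^{-K'}$, where $K'$ does not depend on $r_1$.

Apply Step 2 successively $J=\lceil(\log\mu)^2\rceil$ times. Since $J\mu^\varepsilon\to0$, induction shows that, for small $r_1$, all the loops stay in $\{M\le2\mu\}$ and have error $O(J\mu^\varepsilon)$. The last one has variation at most
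\[
\Big(\frac e{e+1}\Big)^J\mu^{-K'}+O(J^2\mu^\varepsilon),
\]
which tends to $0$ with $r_1$. So the oscillation of $F$ on this loop tends to $0$, contradicting $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{existence} gives one implication. Conversely, let $f$ be an $(\alpha,\beta)$-homeomorphism. Let $P$ be the largest of $1$ and the numbers $c_X(\theta)$ with $\theta\ne0$ and $c_X(\theta)/c_Y(\theta)>\lambda/Q_f$. Let $Q$ be the largest of $1$ and the numbers $c_Y(\theta)$ with $\theta\ne0$ and $c_Y(\theta)/c_X(\theta)>\lambda/P_f$. These definitions and Lemma \ref{first}, applied to $f$ and $f^{-1}$, give
\begin{equation}\label{final}
P\le P_f,\quad Q\le Q_f,\quad A(P)\le\min\{P_f,\lambda/Q_f\},\quad B(Q)\le\min\{Q_f,\lambda/P_f\}.
\end{equation}
So the first three numbers in \eqref{Lambda} are at most $\lambda$. If $P>1$, Lemma \ref{second} gives $P\sqrt Q\le P\sqrt{Q_f}\le\lambda$, and this is clear if $P=1$. Likewise $Q\sqrt P\le\lambda$. Hence $\Lambda(X,Y)\le\lambda$.
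\end{proof}

We now consider reduced curves with several branches. A homeomorphism of germs matches the connected components of $X^*$ with those of $Y^*$, hence the branches of $X$ with those of $Y$. So it suffices to treat each of the finitely many numberings
\[
X=X_1\cup\dots\cup X_N,\qquad Y=Y_1\cup\dots\cup Y_N,
\]
and to ask for maps with $f(X_i)=Y_i$. Let $n_i$ and $m_i$ be the multiplicities, and $p_{ij}$ and $q_{ij}$ the contacts, in $X$ and $Y$ respectively. Let $A_i$ and $B_i$ be the functions attached to $(X_i,Y_i)$. A \emph{tangency class} is the set $I$ of indices of all the branches of $X$ with a given tangent line. Put
\begin{align*}
A_I(P)&=\max\big(\{A_i(P):i\in I\}\cup\{p_{ij}/q_{ij}:i\in I,\ j\ne i\}\big),\\
B_I(Q)&=\max\big(\{B_i(Q):i\in I\}\cup\{q_{ij}/p_{ij}:i\in I,\ j\ne i\}\big),
\end{align*}
where $j$ need not belong to $I$. Define $\Lambda_I$ by \eqref{Lambda}, with $A_I,B_I$ in place of $A,B$.

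\begin{theorem}\label{several}
Suppose that any two distinct tangent branches of $X$ have contact greater than $1/(\alpha\beta)$. There is an $(\alpha,\beta)$-homeomorphism with $f(X_i)=Y_i$ for all $i$ if and only if, for every tangency class $I$,
\begin{itemize}
\item[(i)] the ratio $m_i/n_i$ is the same for all $i\in I$;
\item[(ii)] $\alpha\beta\Lambda_I\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $f$ exists. Let $P_i,Q_i$ be the numbers $P_f,Q_f$ of its restriction to $X_i$. By \eqref{contact}, $\rho^{q_{ij}}\lesssim r^{\alpha p_{ij}}$ on $X_i$, so $\ell\ge p_{ij}/q_{ij}-o(1)$ there. Together with the same argument for $f^{-1}$, this gives
\begin{equation}\label{contactbounds}
p_{ij}/q_{ij}\le\min\{P_i,\lambda/Q_i\},\qquad q_{ij}/p_{ij}\le\min\{Q_i,\lambda/P_i\}.
\end{equation}

Suppose $p_{ij}>\lambda$. Then companions in $X_i$ and $X_j$ have images at distance $\lesssim r^{\alpha p_{ij}}=o(\rho)$, so their values of $\ell$ differ by $o(1)$. Run $n_j$ times through a small loop of degree one in $X_i^*$. A continuous choice of companions gives a loop of degree $n_i$ in $X_j^*$. The transversal linear form on $Y$ has the same winding number along the images of these two loops. Hence $n_jm_i=n_im_j$. Moreover, by Lemma \ref{chord}, the second loop contains a loop of degree one. So $P_j\le P_i$ and $Q_j\le Q_i$, and equality holds by symmetry.

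This proves (i), and shows that $P_i$ and $Q_i$ are constant on each class $I$. Define $P$ and $Q$ as in the proof of Theorem \ref{main}, taking the largest values over $i\in I$. By \eqref{contactbounds}, the inequalities \eqref{final} hold for $A_I$ and $B_I$. With Lemma \ref{second}, they give $\Lambda_I\le\lambda$ as before.

Conversely, assume (i) and (ii). For each class $I$, choose $s,t,P,Q$ satisfying \eqref{parameters} for $A_I$ and $B_I$. For $i\in I$, define $f\colon X_i\to Y_i$ as in Lemma \ref{existence} with these parameters, and let $d_i,e_i$ be the integers used there. By Lemma \ref{glue}, only companions remain to be checked.

Let $i$ and $j$ lie in different classes. Then $p_{ij}=1$, and the estimate for $f$ follows from $\rho\lesssim r^\alpha$. Also, $q_{ij}$ is at most the parameter $t$ of either class. So companions in $Y_i$ and $Y_j$ have preimages of norm $\lesssim\rho^{\beta q_{ij}}$, which is the estimate for $f^{-1}$.

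Let $i$ and $j$ lie in the same class. Then $p_{ij}>\lambda\ge Q/t$ and $q_{ij}\ge p_{ij}/s>P/s$. The integer $n_i/d_i$ is the least common denominator of the exponents $\le Q/t$ in the Puiseux series of $X_i$. Hence $n_i/d_i=n_j/d_j$, and similarly $m_i/e_i=m_j/e_j$. By (i), $d_i/e_i=d_j/e_j$. The last assertion of Lemma \ref{plane} now shows that $f$ and $f^{-1}$ send companions to companions. The required estimates are
\[
\rho^{q_{ij}}\lesssim r^{\alpha sq_{ij}}\le r^{\alpha p_{ij}},\qquad
r^{p_{ij}}\lesssim\rho^{\beta tp_{ij}}\le\rho^{\beta q_{ij}}.\qedhere
\]
\end{proof}

Without the hypothesis on contacts, we determine the logarithm of the critical value of $\alpha\beta$ up to a factor of two. Let $\Theta$ be the largest of the numbers $A_i(1)$, $B_i(1)$, $p_{ij}/q_{ij}$, $q_{ij}/p_{ij}$ and, for the pairs with $m_i/n_i\ne m_j/n_j$, the numbers $p_{ij}$ and $q_{ij}$.

\begin{proposition}\label{bounds}
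For arbitrary reduced curves $X$ and $Y$ with $N$ branches, an $(\alpha,\beta)$-homeomorphism with $f(X_i)=Y_i$ exists if $\alpha\beta\le\Theta^{-2}$, and does not exist if $\alpha\beta>\Theta^{-1}$.
\end{proposition}

\begin{proof}
Suppose that $f$ exists. Lemma \ref{first} and \eqref{contactbounds} bound the first four kinds of numbers by $\lambda$. The winding number argument above, applied to $f$ and $f^{-1}$, shows that $m_i/n_i=m_j/n_j$ if $p_{ij}>\lambda$ or $q_{ij}>\lambda$. None of this uses the hypothesis of Theorem \ref{several}. So $\Theta\le\lambda$.

If $\Theta^2\le\lambda$, take $\rho=r^{\alpha\Theta}$ and $\psi=\varphi$ on every branch. Then $r\le\rho^{\beta\Theta}$, and Corollary \ref{criterion} applies on each branch in both directions. If $m_i/n_i=m_j/n_j$, companions correspond to companions. Otherwise $p_{ij},q_{ij}\le\Theta$, and the bounds on the norms suffice. In both cases Lemma \ref{glue} applies to $f$ and to $f^{-1}$.
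\end{proof}

We finish with two consequences of Theorem \ref{main}.

\begin{corollary}
Formula \eqref{onepair} holds. In particular, $y^2=x^5$ and $y^2=x^3$, the example treated in \cite{FSS}, are bi-$\alpha$-H\"older homeomorphic exactly when $\alpha\le\sqrt{3/5}$.
\end{corollary}

\begin{proof}
It suffices to take $P\in\{1,p\}$ and $Q\in\{1,q\}$, and we have $A(p)=B(q)=1$. The pair $(A(1),B(1))$ is $(p/q,1)$ if $n=m$, is $(p/q,q)$ if $n$ properly divides $m$, and is $(p,1)$ if $m$ properly divides $n$. In these cases $P=Q=1$ realizes the minimum. Otherwise the pair is $(p,q)$. Then $(P,Q)=(p,q)$ gives $p\sqrt q$, and the other three choices give $pq$.
\end{proof}

\begin{corollary}
Let $X$ be a singular plane branch with characteristic exponents $(b_0,\dots,b_g)$, and let $Y$ be a plane branch of multiplicity at most $b_0$. If there is an $(\alpha,\beta)$-homeomorphism between them with $\alpha\beta>b_g/(b_g+1)$, then they have the same characteristic exponents. The strict inequality is needed, as $y^3=x^4$ and $y^3=x^5$ show.
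\end{corollary}

\begin{proof}
By Lemma \ref{first}, $A(1),B(1)\le\lambda<(b_g+1)/b_g$. If $m<n$, then $\theta=1/n$ gives $A(1)\ge(n+1)/n$, a contradiction. So $m=n$. If $c_X(\theta)\ne c_Y(\theta)$ for some $\theta$, then $nc_X(\theta)$ and $nc_Y(\theta)$ are distinct positive integers, and the smaller is at most $b_g$. The ratio of the larger to the smaller is at least $(b_g+1)/b_g$, again a contradiction. For the two curves in the statement, $\Lambda=5/4$ by \eqref{onepair}.
\end{proof}

\end{document}
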